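\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HF}{\mathrm{H}\underline{\mathbb{F}}_p}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Eilenberg--MacLane spectra that are not equivariant Thom spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

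\begin{abstract}
Hahn and Wilson realized $\HF$ as an equivariant Thom spectrum for cyclic $p$-groups, and asked whether there are obstructions for other groups. We prove, at every prime, that the $p$-rank of a finite group admitting such a realization is bounded. The base may be any $G$-space, and no multiplicative structure is assumed. The obstruction is the non-existence of a functorial family of pro-$p$ groups attached to finite projective geometries. For cyclic $p$-groups, we also determine every $\lambda$-fold loop map on $\Omega^\lambda S^{\lambda+1}$ whose Thom spectrum is $\HF$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our starting point is a classical construction of mod $p$ homology \cite{Ma}, \cite[Theorem 4.18]{MNN}:

\begin{theorem}[Mahowald, Hopkins]
The double loop map $\Omega^2S^3\to\mathrm{BGL}_1(S^0_{(p)})$ determined by $1-p$ has Thom spectrum $\mathrm{H}\F_p$.
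\end{theorem}

Behrens and Wilson \cite{BW} lifted this to the group $C_2$. The main theorem of Hahn and Wilson \cite{HW} covers all cyclic $p$-groups, and Levy \cite{Le} added the dihedral $2$-groups:

\begin{theorem}[Behrens--Wilson, Hahn--Wilson, Levy]\label{thm:known}
Let $\lambda$ be a faithful two-dimensional real representation of a finite $p$-group. The $\lambda$-fold loop map $\Omega^\lambda S^{\lambda+1}\to\mathrm{BGL}_1(S^0_{(p)})$ determined by $1-p$ has Thom spectrum $\HF$.
\end{theorem}

Hahn and Wilson ask which other groups admit a Thom spectrum model of $\HF$, and whether obstructions can be found \cite[Question 9.4]{HW}. The closest earlier result is \cite[Theorem B]{Le}: the particular Thom spectrum $(\Omega^VS^{V+1})^{1-p}$ is $\HF$ only in the cases of Theorem \ref{thm:known}. This leaves open the possibility that a different base works for other groups, or even for all of them.

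We consider all bases at once. By a \emph{spherical fibration} over a $G$-space $X$ we mean a $G$-map $\xi:X\to\mathrm{Pic}(S^0_{(p)})$ whose fiber at each $x\in X^K$ is $S^V_{(p)}$, for some virtual real representation $V$ of $K$ of dimension zero. Every map to $\mathrm{BGL}_1(S^0_{(p)})$ is an example, as is every virtual vector bundle $X\to\mathrm{BO}_G$.

\begin{thm}\label{thm:A}
For every prime $p$ there is an integer $n(p)$ with the following property. If a finite group $G$ contains $(\Z/p)^{n(p)}$, then neither $\HF$ nor $\mathrm{H}\underline{\Z}_{(p)}$ is the Thom spectrum of a spherical fibration over any $G$-space.
\end{thm}

\begin{remark}
Nothing is assumed about the connectivity, finiteness or multiplicative structure of the base, and the equivalence is only required to be one of $G$-spectra. So no version of Theorem \ref{thm:known} holds for all $p$-groups, or for all symmetric groups. The proof uses a compactness argument and gives no numerical value for $n(p)$. In particular, we do not obtain a complete list of the groups for which $\HF$ is a Thom spectrum.
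\end{remark}

The obstruction is group-theoretic. For a finite-dimensional $\F_p$-vector space $W$, let $\Hol(W)$ be the graded associative $\F_p$-algebra with a generator $t_a$ of degree one for each line $a\subset W$, subject to
\[
\Big[t_a,\ \sum_{b\subset U}t_b\Big]=0\qquad\text{for every plane }U\supset a.
\]
This is Kohno's holonomy algebra \cite{Ko}, formed for the projective geometry of $W$. A linear map $f$ acts by sending $t_a$ to $t_{f(a)}$, or to $0$ if $f(a)=0$.

\begin{thm}\label{thm:B}
There is no functor $\Gamma$ from $\F_p$-vector spaces of dimension at most $3$ to pro-$p$ groups with a natural isomorphism $\gr\F_p[[\Gamma(W)]]\cong\Hol(W)$. Here $\gr$ refers to the powers of the augmentation ideal.
\end{thm}

For cyclic groups, by contrast, the construction of \cite{HW} has room to spare. Write $|a|$ for the cardinality of an element $a$ of the $p$-local Burnside ring $A(G)_{(p)}$.

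\begin{thm}\label{thm:C}
Let $G=C_{p^n}$, let $\lambda$ be its standard representation on $\mathbb C$, and let $1-a\in A(G)_{(p)}$ be a unit. The $\lambda$-fold loop map $\Omega^\lambda S^{\lambda+1}\to\mathrm{BGL}_1(S^0_{(p)})$ determined by $1-a$ has Thom spectrum $\HF$ if and only if $|a|$ has $p$-adic valuation one.
\end{thm}

This is a short deduction from the case $a=p$, which is the main theorem of \cite{HW}. The case $a=[C_p]$, for $G=C_p$, answers $p$-locally another question from \cite[\S9]{HW}.

\subsubsection*{Conventions}
Cohomology has coefficients in $\F_p$, and $H^*_G$ is Borel cohomology. The Steenrod algebra is $\A$. When $p=2$ we write $\beta=\mathrm{Sq}^1$ and $P^j=\mathrm{Sq}^j$. For equivariant Thom spectra we refer to \cite[Chapter X]{LMS}; they commute with restriction, and $\Phi^K(X^\xi)=(X^K)^{\Phi^K\xi}$. Subgroups of pro-$p$ groups are closed.

\section{Outline of the proof of Theorem \ref{thm:A}}

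If a connected space $X$ has Thom spectrum $\mathrm{H}\F_p$, the Thom isomorphism identifies $H^*X$ with $\A$. This vector space then has two filtrations, one by powers of the augmentation ideal of $H^*X$ and one by the length of admissible monomials. We compare them in \S\ref{sec:length}, and then argue in three steps.

\begin{itemize}
\item[\underline{Step 1}.] If $X$ underlies a model for $\HF$ over a group of large rank, the two filtrations agree in a large range of degrees (\S\ref{sec:rank}).
\item[\underline{Step 2}.] If the range can be arbitrarily large, the filtrations agree in all degrees on a limiting pro-space. Let $X'$ be its universal cover. Then $W\mapsto\pi_1\Map(\mathrm{B}W^\vee,X')$ is a functor of the kind described in Theorem \ref{thm:B} (\S\ref{sec:limit}).
\item[\underline{Step 3}.] No such functor exists. Its value in dimension $3$ forces a pair of commuting elements in dimension $2$, and that pair is incompatible with the action of $\GL_2(\F_p)$ (\S\ref{sec:groups}).
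\end{itemize}

The Steinberg summands that appear below are those of Mitchell and Priddy \cite{MP}. Their role in $\HF$ has been studied by Sankar \cite{Sa}, although we do not use his results. Theorems \ref{thm:A} and \ref{thm:C} are completed in \S\ref{sec:proof}.

\section{The length filtration}\label{sec:length}

For $p=2$, the \emph{length} of an admissible monomial is its number of factors. For $p$ odd, it is the number of reduced powers, plus one if the monomial ends in $\beta$. Let $F^k\subset\A$ be spanned by the admissible monomials of length at least $k$.

Let $u_1,\dots,u_k$ be the standard basis of $H^1(\mathrm{B}(\Z/p)^k)$. Put $v_i=\beta u_i$ and $s_i=u_i/v_i$, the latter in the localization of the cohomology ring at the $v_i$. Write $\St_k$ for the Steinberg module of $\GL_k(\F_p)$, and $M(k)\subset H^*(\mathrm{B}(\Z/p)^k)$ for the summand cut out by the Steinberg idempotent. For example, $M(1)=H^*(\mathrm{B}\Sigma_p)$.

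\begin{theorem}[Mitchell--Priddy \cite{MP}]\label{thm:MP}
The annihilator in $\A$ of $s_1\cdots s_k$ is $F^{k+1}$. There is an isomorphism of left $\A$-modules $F^k/F^{k+1}\cong\Sigma^kM(k)$.
\end{theorem}

Let $X$ be a connected space carrying a spherical fibration with Thom spectrum $\mathrm{H}\F_p$. The fundamental class $\iota$ is a Thom class, and the formula $a\iota=c(a)\iota$ defines a linear isomorphism $c:\A\to H^*X$. Put $e=c(\beta)$ and $q_j=c(P^j)$, and let $I\subset H^*X$ be the augmentation ideal.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item $c(F^k)\subset I^k$.
\item $e^2=\beta e=0$, and $e\,c(a)=\pm c(a\beta)$ for homogeneous $a$.
\item $q_j^p\in c(F^2)$ for $j>0$.
\item $\beta$ is injective on $H^2X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The subspace $I^k\iota$ is stable under $\A$, and the case of length one is clear. Let $P^i\theta$ be admissible, with $\theta$ of length $k-1\geq1$. By induction $c(\theta)\in I^{k-1}$. Admissibility gives $|\theta|<2i$ for $p$ odd and $|\theta|<i$ for $p=2$. Thus $P^ic(\theta)=0$ by instability, and
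\[
c(P^i\theta)=\sum_{j<i}q_{i-j}\,P^jc(\theta)\in I^k.
\]

(2) If $p$ is odd then $H^2X=0$. If $p=2$ then $H^2X$ is spanned by $q_2$. The equation $e^2=q_2$ would give $c(\mathrm{Sq}^2\mathrm{Sq}^1)=eq_2+e^3=0$, which is false. So $e^2=\beta e=0$, and all operations of positive degree kill $e$. Hence $a\beta\iota=a(e\iota)=\pm e\,a\iota$.

(3) Write $q_j^p=c(a)$, with $a\equiv\epsilon P^{pj}$ modulo $F^2$. Since $\beta(q_j^p)=0$, part (2) gives $\beta a=\pm a\beta\in F^2$. But $\beta P^{pj}\notin F^2$, so $\epsilon=0$.

(4) We may assume $p=2$. Then $\beta q_2=c(\mathrm{Sq}^3)+eq_2=c(\mathrm{Sq}^3+\mathrm{Sq}^2\mathrm{Sq}^1)\neq0$.
\end{proof}

We call $X$ \emph{$N$-generic} if $I^k=c(F^k)$ in degrees at most $N$, for every $k$.

\section{Groups of large rank}\label{sec:rank}

This section contains the equivariant part of the argument.

\begin{proposition}\label{prop:generic}
For every $N\geq1$ there is an $n$ such that, if $\HF$ is a Thom spectrum for $G=(\Z/p)^n$, then an $N$-generic space exists.
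\end{proposition}

We will use large rank only through the following lemma.

\begin{lemma}\label{lem:chev}
Given $r,d,N$, the following holds for all large $n$. Any $r$ classes in $H^*(\mathrm{B}(\Z/p)^n)$, of degrees between $1$ and $d$, restrict to zero on a common subgroup of rank $N$.
\end{lemma}

\begin{proof}
Suppose the classes vanish on the span of independent elements $g_1,\dots,g_{i-1}$. For $g_i$ in a complement to this span, pull the classes back along $(g_1,\dots,g_i):(\Z/p)^i\to(\Z/p)^n$. The coefficients of the resulting classes are polynomials of degree at most $d$ in the coordinates of $g_i$. They vanish at $g_i=0$, and their number is bounded in terms of $r,d,i$. For large $n$, the Chevalley--Warning theorem provides a nonzero common zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Suppose $X^\xi\simeq\HF$. An underlying component of $X$ contributes $\F_p$ to $H_0(X^\xi)$ if $\xi$ is orientable mod $p$ on it, and contributes zero otherwise. So exactly one component is orientable, and it is $G$-invariant. Its Thom spectrum is a nonzero retract of $\HF$. The endomorphism ring of $\HF$ is $\F_p$, so this retract is all of $\HF$. We may therefore assume that the underlying space of $X$ is connected. We will show that it is $N$-generic.

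\emph{Choosing a subgroup.} The map $\HF\to F(\mathrm{E}G_+,\mathrm{H}\F_p)$ is a Thom class $\iota_G\in H^0_G(X^\xi)$. Define $c_G:\A\to H^*_GX$ by $a\iota_G=c_G(a)\iota_G$. This lifts $c$, so by Leray--Hirsch it carries a basis of $\A$ to an $H^*(\mathrm{B}G)$-basis of $H^*_GX$. The number of structure constants for multiplication in this basis, in degrees at most $pN$, depends only on $N$ and $p$. If $n$ is large, Lemma \ref{lem:chev} gives a subgroup $K$ of rank $N$ on which all those of positive degree vanish. Then
\begin{equation}\label{eq:mult}
c_K\circ c^{-1}:H^*X\longrightarrow H^*_KX\quad\text{is multiplicative in degrees at most }pN.
\end{equation}

\emph{Restriction to fixed points.} Let $x\in X^K$. We claim that $c_K(a)$ restricts to zero in $H^*_K(\{x\})$ whenever $0<|a|\leq N$. Let $\iota_x$ be the restriction of $\iota_K$ to the fiber at $x$. It is the Thom class of a virtual representation. For $p$ odd, it follows that $\beta\iota_x=0$ and that each $P^j\iota_x/\iota_x$ is a polynomial in the $v_i$.

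If the claim fails, take the least $j>0$ with $P^j\iota_x\ne0$. Then $|P^j|\leq N$, and $q=P^j\iota_x/\iota_x$ is not nilpotent, at any prime. By Lemma \ref{lem:basic}(3) and \eqref{eq:mult}, we have $q^p\iota_x=a\iota_x$ for some $a\in F^2$ of degree $p|P^j|$. An admissible monomial of this degree and of length at least two ends in some $P^i$ with $i<j$, or, for $p$ odd, in $\beta$. So $a\iota_x=0$, a contradiction.

\emph{Test classes.} Let $\lambda$ be the standard complex line for $C_p$. The Borel cohomology of $S^{-\lambda}$ is $v^{-1}H^*(\mathrm{B}C_p)$, and it contains $s=u/v$ in degree $-1$. The cofiber $C$ of $\HF\to F(\mathrm{E}C_{p+},\mathrm{H}\F_p)$ has contractible underlying spectrum, and its homotopy lies in negative degrees. Thus $S^\lambda\wedge C\simeq C$, and $s$ lifts to a map $S^{1-\lambda}\to\HF$. For $k\leq N$, inflate this map along $k$ independent characters of $K$ and multiply. We obtain a map of $K$-spectra
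\[
\varphi:S^{k-V}\longrightarrow\HF\simeq X^\xi,\qquad \varphi^*\iota_K=s_1\cdots s_k,
\]
where $V$ is the sum of the corresponding complex lines.

On a component of $X^K$, the fibers of $\Phi^K\xi$ are spheres of some dimension $m$. A self-equivalence of a representation sphere has the same degree mod $p$ on $\Phi^K$ as on underlying spectra, because $K$ is a $p$-group. So $\Phi^K\xi$ is orientable mod $p$, and the component contributes to $H_m(\Phi^K\HF)$. This spectrum is connective, so $m\geq0$.

Let $Z$ be a $k$-skeleton of $X^K$, with trivial action. By the last paragraph, $\pi_k\Phi^K(Z^\xi)\to\pi_k\Phi^K(X^\xi)$ is onto. Hence, for some complex representation $V'\supset V$ without nonzero fixed vectors, the composite $S^{k-V'}\to S^{k-V}\to X^\xi$ factors through $Z^\xi$. The first map is injective on Borel cohomology, since the Euler class of $V'-V$ is not a zero divisor.

\emph{Conclusion.} Let $c(a)\in I^{k+1}$ with $|a|\leq N$ and $1\le k<N$. By \eqref{eq:mult}, $c_K(a)$ is a sum of products of $k+1$ classes $c_K(a_i)$ with $0<|a_i|\leq N$. By the claim, each factor restricts into $H^{>0}(Z)\otimes H^*(\mathrm{B}K)$. As $\dim Z\leq k$, the products vanish on $Z$. So $a\iota_K$ vanishes on $Z^\xi$, and therefore $a(s_1\cdots s_k)=0$. Theorem \ref{thm:MP} gives $a\in F^{k+1}$. The remaining values of $k$ are trivial, and Lemma \ref{lem:basic}(1) supplies the opposite inclusion.
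\end{proof}

\section{A limit and its mapping spaces}\label{sec:limit}

Our aim in this section is the following result.

\begin{proposition}\label{prop:functor}
If an $N$-generic space exists for every $N$, then there is a functor $\Gamma$ as in Theorem \ref{thm:B}.
\end{proposition}

Call a space \emph{$p$-finite} if it has finitely many components and finitely many nonzero homotopy groups, each a finite $p$-group. We work with pro-objects in $p$-finite spaces. Their cohomology is the colimit of the cohomologies of the terms, and their fundamental groups are pro-$p$ groups.

Choose pointed $N$-generic spaces $X_N$ and a nonprincipal ultrafilter $\omega$ on the positive integers. The functor
\[
Q\longmapsto\operatorname*{colim}_{S\in\omega}\ \prod_{N\in S}\Map(X_N,Q)
\]
on $p$-finite spaces preserves finite limits. It is therefore represented by a pointed pro-object $X$, and $H^*X$ is the degreewise ultraproduct of the $H^*X_N$. Identify each $H^*X_N$ with $\A$. In a finite range of degrees, there are finitely many possibilities for the product and the Steenrod action, and $\omega$ selects one. So we have an isomorphism $c:\A\to H^*X$ for which Lemma \ref{lem:basic} holds, and $I^k=c(F^k)$ in all degrees. The Cartan formula and Theorem \ref{thm:MP} give isomorphisms of $\A$-modules
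\[
I^k/I^{k+1}\cong F^k/F^{k+1}\cong\Sigma^kM(k).
\]

\begin{lemma}
We have $\pi_1X\cong\Z_p$, and the universal cover $X'$ has cohomology $H^*X/(e)$.
\end{lemma}

\begin{proof}
The group $\pi_1X$ is nontrivial and procyclic, since $H^1X$ has dimension one. If it were finite, the injection $H^2(\pi_1X)\to H^2X$ would contradict Lemma \ref{lem:basic}(4). We thus have exact sequences
\[
0\to (H^{j-1}X')_{\Z_p}\to H^jX\to(H^jX')^{\Z_p}\to0,
\]
and multiplication by $e$ is induced by the natural map from invariants to coinvariants. By Lemma \ref{lem:basic}(2), the kernel of multiplication by $e$ equals its image, which restricts to zero on $X'$. So invariants inject into coinvariants. The action is locally unipotent, so this forces it to be trivial. The result follows.
\end{proof}

Let $I'$ be the augmentation ideal of $H^*X'\cong\A/\A\beta$, and write $I'^k/I'^{k+1}=\Sigma^kL(k)$. This quotient has a basis of admissible monomials of length $k$ that do not end in $\beta$. Multiplication by $e$ gives exact sequences
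\begin{equation}\label{eq:L}
0\to L(k-1)\to M(k)\to L(k)\to0.
\end{equation}
In particular, $L(0)=\F_p$ and $L(1)=\widetilde H^*(\mathrm{B}\Sigma_p)\subset H^*(\mathrm{B}C_p)$.

For a vector space $W$ with dual $V$, let $Y(W)$ be the component of the constant map in $\Map(\mathrm{B}V,X')$, and define
\[
\Gamma(W)=\pi_1Y(W).
\]
This is a covariant functor of $W$, and $\Gamma(0)=1$.

We recall what we need about Lannes' functor $T_V$ on unstable modules \cite{La,Mo}. It is exact, and it commutes with colimits, suspensions and tensor products. The dual of $(T_VM)^0$ is $\Hom_\A(M,H^*\mathrm{B}V)$. For $p$-finite $Q$ there is a natural isomorphism $T_VH^*Q\cong H^*\Map(\mathrm{B}V,Q)$, and this passes to pro-objects.

Let $J$ be the augmentation ideal of $H^*Y(W)$. The algebra $H^*Y(W)$ is the quotient of $T_VH^*X'$ by an ideal generated by idempotents in $T_VI'$. That ideal lies in every power of $T_VI'$. Consequently
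\[
J^k/J^{k+1}\cong T_V(I'^k/I'^{k+1})=\Sigma^kT_VL(k).
\]
Writing $H^j=H^jY(W)$, and $(H^1)^k$ for the span of $k$-fold products, we obtain
\begin{equation}\label{eq:low}
(H^1)^k\cong(T_VL(k))^0,\qquad H^2/(H^1)^2\cong(T_VL(1))^1.
\end{equation}

Let $\mathrm{OS}(W)$ be the Orlik--Solomon algebra over $\F_p$ of the projective geometry of $W$. This geometry is supersolvable. Hence $\mathrm{OS}(W)$ is quadratic and Koszul, with Hilbert series $\prod_{i<\dim W}(1+p^it)$ \cite{BZ,SY}. Its quadratic dual is $\Hol(W)$, which therefore has Hilbert series
\begin{equation}\label{eq:hilb}
\prod_{0\le i<\dim W}(1-p^it)^{-1}.
\end{equation}

\begin{lemma}\label{lem:OS}
For $\dim W\leq3$, the subalgebra of $H^*Y(W)$ generated by $H^1$ is naturally isomorphic to $\mathrm{OS}(W)$.
\end{lemma}

\begin{proof}
By Adams--Gunawardena--Miller \cite{AGM}, the $\A$-linear maps $H^*\mathrm{B}(\Z/p)^k\to H^*\mathrm{B}V$ have as a basis the maps induced by homomorphisms $V\to(\Z/p)^k$. Thus
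\[
\Hom_\A(M(k),H^*\mathrm{B}V)\cong\St_k\otimes_{\GL_k(\F_p)}\F_p[\Hom(\F_p^k,W)].
\]
Decompose the right side according to the image $U\subset W$ of a linear map. The term for $U$ is the space of coinvariants of $\St_k$ under the stabilizer of a surjection $\F_p^k\to U$. The coinvariants of $\St_k$ under the unipotent radical of a parabolic subgroup form the Steinberg module of its Levi factor, and $\St_j$ has no $\GL_j(\F_p)$-coinvariants for $j\geq2$. So this term is $\St(U)$ if $\dim U\in\{k-1,k\}$, and zero otherwise. Using \eqref{eq:L} and induction, we find that the dual of $(H^1)^k$ has the same $\GL(W)$-composition factors as
\begin{equation}\label{eq:St}
\bigoplus_{U\subset W,\ \dim U=k}\St(U).
\end{equation}
For $k=1$ the calculation is natural in $W$. It identifies the dual of $H^1$ with $E=\Hol(W)_1$.

Let $R(W)\subset E\otimes E$ be the dual of the quotient $(H^1)^2$ of $H^1\otimes H^1$. This is a subfunctor, and it consists of antisymmetric tensors. By \eqref{eq:St}, it vanishes when $\dim W=1$ and is isomorphic to $\St_2$ when $\dim W=2$. In the latter case, we claim that it is spanned by the tensors $[t_a,\sum_bt_b]$. These do span a copy of $\St_2$.

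If $p$ is odd, $\Lambda^2E$ is induced from the sign character of the stabilizer of an unordered pair of lines. Realize $\St_2$ as the functions of sum zero on $\mathbb P^1(\F_p)$. The sign character then occurs exactly once, on $\delta_0-\delta_\infty$. By Frobenius reciprocity, $\Lambda^2E$ contains only one copy of $\St_2$.

If $p=2$, call the lines $a,b,c$. The symmetric tensors contain three copies of $\St_2$. They are generated by $[t_a,t_b+t_c]$, by $t_b^2+t_c^2$, and by the sum of these. The last two have nonzero image under $W\to W/b$, while $R(W/b)=0$. This proves the claim.

When $\dim W=3$, naturality shows that $R(W)$ contains all the defining relations of $\Hol(W)$. Relations from distinct planes are independent, so by \eqref{eq:St} they span $R(W)$. Thus $\mathrm{OS}(W)$ surjects onto the subalgebra in question. By \eqref{eq:St}, the two algebras have the same dimension in each degree.
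\end{proof}

\begin{lemma}\label{lem:H2}
The group $H^2(\Gamma(W))$ is spanned by products of classes of degree one.
\end{lemma}

\begin{proof}
The map $H^j(\Gamma(W))\to H^jY(W)$ is bijective for $j=1$ and injective for $j=2$. Given $z\in H^2(\Gamma(W))$, it therefore suffices to show that its image $\bar z$ in $(T_VL(1))^1$ vanishes; see \eqref{eq:low}.

The group $\mathrm{B}V$ acts on $Y(W)$ by translation and fixes the basepoint. The induced map $V\times\Gamma(W)\to\Gamma(W)$ is thus the projection. So $\bar z$ is invariant under the corresponding natural coaction $T_VM\to H^*\mathrm{B}V\otimes T_VM$. Now
\[
T_VL(1)\subset T_VH^*\mathrm{B}C_p=H^*\Map(\mathrm{B}V,\mathrm{B}C_p)=\prod_{w\in W}H^*\mathrm{B}C_p.
\]
On the factor indexed by $w\in W=H^1\mathrm{B}V$, the coaction is $u\mapsto1\otimes u+w\otimes1$. Hence the components of $\bar z$ with $w\neq0$ vanish. The component with $w=0$ is computed by restricting $z$ to $\Gamma(0)=1$, so it vanishes too.
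\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:functor}]
We use a theorem of Positselski and Vishik \cite[\S3.2]{PV}. Let $\Gamma$ be a pro-$p$ group. Suppose that $H^2(\Gamma)$ is generated by $H^1(\Gamma)$, that the subalgebra generated by $H^1(\Gamma)$ has no relations in degree three beyond those implied by its quadratic relations, and that the associated quadratic algebra is Koszul. Then $H^*(\Gamma)$ is this quadratic algebra, and it is also the cohomology of $\gr\F_p[[\Gamma]]$, which is consequently its quadratic dual.

For $\Gamma(W)$, the first hypothesis is Lemma \ref{lem:H2}. By Lemma \ref{lem:OS}, the associated quadratic algebra is $\mathrm{OS}(W)$, and the composite $\mathrm{OS}(W)\to H^*(\Gamma(W))\to H^*Y(W)$ is injective. This gives the other two hypotheses. So $\gr\F_p[[\Gamma(W)]]\cong\Hol(W)$. The isomorphism is natural because it is natural on generators.
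\end{proof}

\section{The group-theoretic obstruction}\label{sec:groups}

Suppose, for a contradiction, that $\Gamma$ is a functor as in Theorem \ref{thm:B}.

For a finitely generated pro-$p$ group, write $\m$ for the augmentation ideal of the completed group algebra. Let $D_m$ be the subgroup of elements $g$ with $g-1\in\m^m$. The \emph{leading term} of $g\in D_m$ is the class of $g-1$ in $\m^m/\m^{m+1}$. By Jennings and Quillen \cite{Qu}, the associated graded algebra is the restricted enveloping algebra of $\bigoplus D_m/D_{m+1}$. The leading terms are thus exactly the homogeneous primitive elements. For a free pro-$p$ group, the associated graded algebra is free associative.

We have $\Gamma(0)=1$. Since $\Hol(\F_p)=\F_p[t]$, we also have $\Gamma(\F_p)\cong\Z_p$; fix a generator with leading term $t$. The group $\F_p^\times$ acts on $\Gamma(\F_p)$ through units that are $1$ mod $p$, so it acts trivially. Each line $a\subset W$ therefore determines an element $g_a\in\Gamma(W)$ with leading term $t_a$. These elements generate $\Gamma(W)$. A linear map $f$ carries $g_a$ to $g_{f(a)}$, or to $1$ if $f(a)=0$.

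Let $W=U\oplus\F_p$, with $\dim U\in\{1,2\}$. For $v\in U$, let $y_v$ and $Y_v$ denote the elements $g_a$ and $t_a$ for the line $a$ through $(v,1)$. Let $\Pi_U$ be the subgroup generated by the $y_v$, and let $\T_U$ be the free algebra on the $Y_v$. For $\ell\subset U$, put $S_\ell=\sum_{v\in\ell}Y_v$. The relations of $\Hol(W)$ include
\begin{equation}\label{eq:action}
[t_a,Y_v]=[Y_v,S_{v+a}]\qquad\text{for each line }a\subset U.
\end{equation}
The next lemma is modeled on the description of fiber-type arrangement groups by Falk and Randell \cite{FR}.

\begin{lemma}\label{lem:free}
The subgroup $\Pi_U$ is normal in $\Gamma(W)$ and free on the $y_v$, and $\T_U=\gr\F_p[[\Pi_U]]$ injects into $\Hol(W)$. If $\dim U=1$, then $\Gamma(W)=\Pi_U\rtimes\langle g_U\rangle$, and $g_U$ acts trivially on the abelianization of $\Pi_U$.
\end{lemma}

\begin{proof}
By \eqref{eq:action}, the multiplication $\T_U\otimes\Hol(U)\to\Hol(W)$ is onto. By \eqref{eq:hilb}, it is bijective. This proves freeness and injectivity. It also shows that the restricted Lie algebra of $\Gamma(W)$ is the sum of those of $\Pi_U$ and $\Gamma(U)$. Successive approximation then gives $\Gamma(W)=\Pi_U\cdot\Gamma(U)$.

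Let $\dim U=1$. The $p+1$ quotient maps $W\to W/b$ give a homomorphism $\Gamma(W)\to\Z_p^{p+1}$. Its matrix on the $g_a$ has zeros on the diagonal and ones elsewhere, so its determinant is $\pm p$. Hence the abelianization of $\Gamma(W)$ is the free $\Z_p$-module on the $g_a$. It follows that $\Pi_U$ is the kernel of the coefficient of $g_U$, and that its abelianization injects into that of $\Gamma(W)$. This proves the assertions for $\dim U=1$.

For $\dim U=2$, apply this case to the plane spanned by a line $a\subset U$ and $(v,1)$. It shows that $g_a^{\pm1}$ conjugates $y_v$ into $\Pi_U$.
\end{proof}

The sum of all the $t_a$ is central in $\Hol(W)$. The key point is that a weak form of this property lifts to the group.

\begin{proposition}\label{prop:commute}
Let $\dim W=2$, and let $b\subset W$ be a line. Then $g_b$ commutes with an element of $\Gamma(W)$ whose leading term is $\sum_at_a$.
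\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:B}, given Proposition \ref{prop:commute}]
Write $\Gamma(W)=\Pi\rtimes\langle g_b\rangle$, where $\Pi$ is free on the $g_a$ with $a\neq b$. Multiply the element of the proposition by a power of $g_b$. We obtain $z\in\Pi$ that commutes with $g_b$ and has leading term $S=\sum_{a\neq b}t_a$.

By \eqref{eq:action}, $\ad t_b$ acts on the free algebra $\gr\F_p[[\Pi]]$ as $-\ad S$. Since $S$ belongs to a free generating set, its centralizer is $\F_p[S]$. The primitives in $\F_p[S]$ are spanned by the $S^{p^j}$, which are the leading terms of the $z^{p^j}$. By successive approximation, the centralizer of $g_b$ in $\Pi$ is $\langle z\rangle\cong\Z_p$.

Let $\tau\in\GL(W)$ be a nontrivial transvection fixing $b$. It fixes $g_b$ and cyclically permutes the $p$ generators of $\Pi$. So $\tau z=z^\kappa$ for some $\kappa\in\Z_p$ with $\kappa^p=1$. Either $\kappa=1$, or $p=2$ and $\kappa=-1$.

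Suppose $\kappa=1$. Consider the map $\F_p[[\Pi]]\to\F_p[[t]]$ sending each generator to $1+t$. Expand $z$ as a power series in the elements $g_a-1$. This series is $\tau$-invariant, and $\tau$ permutes the nonempty words freely, so $z$ maps to $1$. On the other hand, the exponents of the generators in the abelianization of $z$ all equal a single unit $r\in\Z_p$. So $z$ maps to $(1+t)^{pr}\neq1$, a contradiction.

Suppose $p=2$ and $\kappa=-1$, and call the other two lines $a$ and $c$. In the abelianization, $z$ is a unit multiple of $g_a-g_c$. Write $\gamma_i$ for the lower central series of $\Gamma(W)$, and $\{a,b\}$ for the class in $\gamma_2/\gamma_3$ of the commutator of $g_a$ and $g_b$. Since $z$ commutes with $g_b$, we have $\{b,a\}=\{b,c\}$. By naturality under $\GL_2(\F_2)$, this holds for all permutations of $a,b,c$. Therefore
\[
\{a,c\}=\{a,b\}=\{c,b\}=\{c,a\}=-\{a,c\}.
\]
However, $g_b$ acts trivially on the abelianization of $\Pi$, so $\gamma_2$ and $\gamma_3$ agree with the corresponding subgroups of $\Pi$. Thus $\gamma_2/\gamma_3\cong\Z_2$ is generated by $\{a,c\}$, and we again have a contradiction.
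\end{proof}

It remains to prove Proposition \ref{prop:commute}. We need two facts about the free algebra $\T=\T_U$.

\begin{lemma}\label{lem:words}
Let $m\geq2$.
\begin{enumerate}
\item If $f\in\Pi_U$ and $fy_0f^{-1}-y_0\in\m^{m+1}$, then the class of this element in degree $m+1$ lies in $[Y_0,\T]$.
\item Let $\nu\in Y_0\T+\T Y_0$ be primitive of degree $m$, and suppose that the coefficient of $Y_0^m$ in $\nu$ is zero. Then $\nu=[Y_0,Z]$ for a primitive $Z$ of degree $m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We allow $f$ to be any element of $1+\m$. If the first nonzero term of $f-1$ has degree $j<m$, it commutes with $Y_0$, so it is a multiple of $Y_0^j$. We remove it by multiplying $f$ on the right by a unit of $\F_p[[y_0-1]]$, which does not change $fy_0f^{-1}$. After finitely many steps $f\in1+\m^m$, and the assertion is clear.

(2) Let $\T'$ be the subalgebra generated by the primitives $(\ad Y_0)^jY_v$, with $j\geq0$ and $v\neq0$. By Lazard elimination, $\T'$ is free on these elements, and $\T=\T'\otimes\F_p[Y_0]=\T'\oplus\T Y_0$. The primitives of $\T$ are spanned by those of $\T'$ and the $Y_0^{p^j}$. Hence $\nu\in\T'$.

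Modulo $\T Y_0$, we can write $\nu\equiv Y_0Z\equiv[Y_0,Z]$ with $Z\in\T'$ of degree $m-1$. Both $\nu$ and $[Y_0,Z]$ lie in $\T'$, so they are equal. The words of length $r$ in the generators of $\T'$ span a free module over $\F_p[x_1,\dots,x_r]$, where $x_i$ applies $\ad Y_0$ in position $i$. On this module $\ad Y_0$ is multiplication by $x_1+\dots+x_r$. The same description shows that $\ad Y_0\otimes1+1\otimes\ad Y_0$ is injective on the positive-degree part of $\T'\otimes\T'$. This operator sends the reduced coproduct of $Z$ to that of $\nu$, which is zero. So $Z$ is primitive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:commute}]
By naturality, we may take $W=L\oplus\F_p$ with $\dim L=1$, and $g_b=y_0$. We construct, for each $m\geq3$, an element $h\in\Pi_L$ with leading term $S_L$ such that $z=hg_L$ satisfies
\[
zy_0z^{-1}y_0^{-1}\in D_m(\Pi_L).
\]
For $m=3$ any $h$ with leading term $S_L$ will do, because $[t_L+S_L,Y_0]=0$.

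Given such an $h$, let $\nu\in\T_L$ be the class in degree $m$ of the displayed commutator. It is primitive. By Lemma \ref{lem:free}, the commutator is trivial in the abelianization of $\Pi_L$, so the coefficient of $Y_0^m$ in $\nu$ is zero. We will prove that
\begin{equation}\label{eq:goal}
\nu\in Y_0\T_L+\T_LY_0.
\end{equation}
Granting this, Lemma \ref{lem:words}(2) gives $\nu=[Y_0,Z]$. Multiply $h$ on the left by an element of $D_{m-1}(\Pi_L)$ with leading term $Z$. This moves the commutator into $D_{m+1}(\Pi_L)$. The resulting sequence of elements $z$ converges, and its limit proves the proposition.

To prove \eqref{eq:goal}, we pass to $U\oplus\F_p$ with $\dim U=2$. For each line $a\subset U$, choose an isomorphism $L\cong a$. Transport $z$ and $\nu$ along it, obtaining $z_a\in\Pi_Ug_a$ and $\nu_a\in\T_U$. The element $\nu_a$ involves only the letters $Y_v$ with $v\in a$.

Conjugation by $z_a$ acts on $\F_p[[\Pi_U]]$ as $1+N_a$, where $N_a$ raises the $\m$-adic filtration. The element $N_a(y_0)$ lies in $\m^m$ and has class $\nu_a$. On $\T_U$, the operator $N_a$ induces the derivation $\partial_a=\ad(t_a+S_a)$. By \eqref{eq:action},
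\begin{equation}\label{eq:der}
\partial_aY_v=[S_a-S_{v+a},Y_v].
\end{equation}
In particular, $\partial_a$ kills $Y_v$ for $v\in a$. Moreover $\sum_a\partial_a=0$, since $\sum_aS_{v+a}=S_U+pY_v=S_U$ for every $v$.

Fix a line $a\subset U$. In $\Gamma(U)$, the commutator of $g_a$ with the product of all the $g_{a'}$ lies in $D_3$. The free pro-$p$ group on the lines of $U$ surjects onto $\Gamma(U)$, and it does so on each $D_j$. It therefore contains an element $r$ with leading term $[t_a,\sum_{a'}t_{a'}]$ that maps to $1$ in $\Gamma(U)$.

Evaluate $r$ on the $z_{a'}$. Since $\Pi_U$ is normal, the result is an element $f\in\Pi_U$. Conjugation by $f$ is given by
\[
1+\sum_{a'}[N_a,N_{a'}]+(\text{monomials of length at least three in the }N_{a'}).
\]
Apply this operator to $y_0$. The longer monomials contribute elements of $\m^{m+2}$. So Lemma \ref{lem:words}(1), together with $\sum_{a'}\partial_{a'}=0$, gives
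\begin{equation}\label{eq:cocycle}
\sum_{a'}\partial_a\nu_{a'}=\sum_{a'}(\partial_a\nu_{a'}-\partial_{a'}\nu_a)\in[Y_0,\T_U]\subset Y_0\T_U+\T_UY_0.
\end{equation}

Choose a line $c\neq a$ in $U$ and a nonzero vector $w\in a$. We examine the words $Y_w\sigma$ in the left side of \eqref{eq:cocycle}, where all letters of $\sigma$ are indexed by $c$.

We have $\partial_a\nu_a=0$. For $a'\neq a$, each word in $\partial_a\nu_{a'}$ contains a letter indexed by a nonzero vector of $a'$. So only $a'=c$ contributes. For nonzero $v\in c$, the coset $v+a$ does not contain $w$. By \eqref{eq:der}, an initial letter $Y_w$ can thus arise only from the term $Y_wY_v$ of $\partial_aY_v$, applied to the first letter of a word in $\nu_c$. It follows that, when $\sigma$ does not begin with $Y_0$, the coefficient of $Y_w\sigma$ equals the coefficient of $\sigma$ in $\nu_c$.

By \eqref{eq:cocycle}, this coefficient is zero unless $\sigma$ ends with $Y_0$. So every word in $\nu_c$ begins or ends with $Y_0$, which is \eqref{eq:goal}.
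\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:functor} and Theorem \ref{thm:B}, there is an $N$ for which no $N$-generic space exists. Let $n(p)$ be the integer that Proposition \ref{prop:generic} associates to this $N$. Then $\HF$ is not a Thom spectrum for $(\Z/p)^{n(p)}$. By restriction, it is not one for any larger group.

If $\mathrm{H}\underline{\Z}_{(p)}$ were a Thom spectrum over $X$, we could take the external product with the fibration $1-p$ over $S^1$. This would exhibit $\mathrm{H}\underline{\Z}_{(p)}/p=\HF$ as a Thom spectrum over $X\times S^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Call the Thom spectrum $E_a$. Its underlying $\pi_0$ is $\Z_{(p)}/|a|$, so the condition is necessary.

Suppose that $|a|$ has valuation one. The spectrum $E_a$ is an $\mathbb E_\lambda$-algebra, and $a=0$ in $\pi_0^GE_a$. We first show that $p=0$ there as well. This is clear for $n=0$. For $n\geq1$, we may assume by induction that the theorem holds for the subgroup $G'$ of index $p$. Put $\eta=[G/G']$. Transferring from $G'$ shows that $p\eta$, and each $[G/K]$ with $K\subsetneq G'$, vanish in $\pi_0^GE_a$.

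An $\mathbb E_\lambda$-algebra receives a unital map from the norm of its underlying spectrum \cite[\S6]{HW}. Hence the norm of $p$ also vanishes in $\pi_0^GE_a$. This norm is the $G$-set of functions $G\to\{1,\dots,p\}$. It has $p$ fixed points and $p^{p-1}-1$ orbits of type $G/G'$, so $\eta=p$ in $\pi_0^GE_a$.

Write $a=x+y\eta+\cdots$ with $x,y\in\Z_{(p)}$, where the omitted terms involve orbits of cardinality divisible by $p^2$. Then $x+yp=0$ in $\pi_0^GE_a$. Since $x+yp\equiv|a|$ mod $p^2$, we conclude that $p=0$.

By \cite{HW}, $\HF\simeq E_p$ is the free $\mathbb E_\lambda$-algebra with a nullhomotopy of $p$. So there is a unital map $\HF\to E_a$. Since $a$ vanishes in $\HF$, there is also a Thom class $E_a\to\HF$. The composite of these maps is unital, hence an equivalence.

For each $K\subset G$, both $\Phi^KE_a$ and $\Phi^KE_p$ are Thom spectra of mod $p$ orientable fibrations over $(\Omega^\lambda S^{\lambda+1})^K$. This space is $\Omega^2S^3$ or $\Omega^2S^3\times\Omega S^2$ \cite[\S3]{HW}, so it has finite type. The complement of the retract $\Phi^K\HF$ in $\Phi^KE_a$ is therefore connective, of finite type over $\Z_{(p)}$, and mod $p$ acyclic. It vanishes for every $K$, which completes the proof.
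\end{proof}

\section{Concluding remarks}

Theorems \ref{thm:known} and \ref{thm:A} leave groups of small rank undecided.

\begin{question}
What is the least possible value of $n(p)$? Can one take $n(p)=2$ for $p$ odd? Theorem \ref{thm:B} involves only spaces of dimension three. The loss in our argument comes from Lemma \ref{lem:chev} and from the limit in \S\ref{sec:limit}.
\end{question}

\begin{question}
Our argument rules out one cohomology ring for a nonequivariant space with Thom spectrum $\mathrm{H}\F_p$. Must every connected such space have the mod $p$ cohomology ring of $\Omega^2S^3$?
\end{question}

\begin{question}
At odd primes, a non-orientable fibration of negative virtual dimension can have a connective Thom spectrum. Does Theorem \ref{thm:A} continue to hold when such fibrations are allowed?
\end{question}

\begin{thebibliography}{MNN}

\bibitem[AGM]{AGM} J.~F. Adams, J.~H. Gunawardena and H.~Miller, \emph{The Segal conjecture for elementary abelian $p$-groups}, Topology 24 (1985).

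\bibitem[BW]{BW} M.~Behrens and D.~Wilson, \emph{A $C_2$-equivariant analog of Mahowald's Thom spectrum theorem}, Proc. Amer. Math. Soc. 146 (2018).

\bibitem[BZ]{BZ} A.~Bj\"orner and G.~Ziegler, \emph{Broken circuit complexes: factorizations and generalizations}, J. Combin. Theory Ser. B 51 (1991).

\bibitem[FR]{FR} M.~Falk and R.~Randell, \emph{The lower central series of a fiber-type arrangement}, Invent. Math. 82 (1985).

\bibitem[HW]{HW} J.~Hahn and D.~Wilson, \emph{Eilenberg--Mac Lane spectra as equivariant Thom spectra}, Geom. Topol. 24 (2020), 2709--2748.

\bibitem[Ko]{Ko} T.~Kohno, \emph{On the holonomy Lie algebra and the nilpotent completion of the fundamental group of the complement of hypersurfaces}, Nagoya Math. J. 92 (1983).

\bibitem[La]{La} J.~Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES 75 (1992), 135--244.

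\bibitem[Le]{Le} I.~Levy, \emph{Eilenberg Mac Lane spectra as $p$-cyclonic Thom spectra}, J. Topol. 15 (2022); arXiv:2103.04457.

\bibitem[LMS]{LMS} L.~G. Lewis, J.~P. May and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[Ma]{Ma} M.~Mahowald, \emph{A new infinite family in ${}_2\pi_*^s$}, Topology 16 (1977).

\bibitem[MNN]{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{On a nilpotence conjecture of J.~P. May}, J. Topol. 8 (2015).

\bibitem[MP]{MP} S.~Mitchell and S.~Priddy, \emph{Stable splittings derived from the Steinberg module}, Topology 22 (1983).

\bibitem[Mo]{Mo} F.~Morel, \emph{Ensembles profinis simpliciaux et interpr\'etation g\'eom\'etrique du foncteur $T$}, Bull. Soc. Math. France 124 (1996), 347--373.

\bibitem[PV]{PV} L.~Positselski and A.~Vishik, \emph{Koszul duality and Galois cohomology}, Math. Res. Lett. 2 (1995); arXiv:alg-geom/9507010.

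\bibitem[Qu]{Qu} D.~Quillen, \emph{On the associated graded ring of a group ring}, J. Algebra 10 (1968).

\bibitem[Sa]{Sa} K.~Sankar, \emph{Steinberg summands in the free $\F_p$-module on the equivariant sphere spectrum}, arXiv:1711.05708.

\bibitem[SY]{SY} B.~Shelton and S.~Yuzvinsky, \emph{Koszul algebras from graphs and hyperplane arrangements}, J. London Math. Soc. 56 (1997).

\end{thebibliography}

\end{document}
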